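\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CM}{\lambda_{\rm CM}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Seshadri constants and volumes of the CM line bundle on the KSBA moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Seshadri constant of the CM line bundle at any point of the moduli stack of KSBA stable varieties is bounded below by a negative power of the volume. We also prove that the CM volume of a $d$-dimensional stable family of maximal variation is at least $d!\,\delta^d$, where $\delta$ depends only on the dimension and the coefficients of the fibers. The factor $d!$ is optimal.
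\end{abstract}
\tableofcontents

\section{Introduction}
The ground field $k$ is algebraically closed of characteristic zero. Stable varieties of dimension $n$ and volume $v$ are parametrized by a proper Deligne--Mumford stack $\mathcal M_{n,v}$, whose coarse space $M_{n,v}$ is projective by \cite{Kol90,Fuj18} (see \cite{KP17} for pairs). Patakfalvi and Xu \cite{PX17} proved that the CM line bundle $\CM$ is ample on $M_{n,v}$. They deduced this from its ampleness on the base of any family of stable pairs with finite fiber isomorphism classes.

Ampleness can be measured by Seshadri constants, or by top intersection numbers on subvarieties. In this note we bound both from below. The first result concerns Seshadri constants, and it holds at every point of every component of the moduli stack.

\begin{theorem}\label{t-seshadri}
For every $n\ge1$ there are $c,A>0$ with the following property. Let $X\to C$ be a non-isotrivial KSBA stable family of $n$-dimensional varieties of volume $v$ over a smooth projective curve. Let $Z$ be an effective divisor on $C$ such that $X\times_CZ\cong F\times Z$ over $Z$ for some stable variety $F$. Then
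$$\deg\CM\ \ge\ c\,v^{-A}\deg Z .$$
In other words, the Seshadri constant of $\CM$ at each point of $\mathcal M_{n,v}$ is at least $cv^{-A}$. Consequently, $\CM^d\cdot V\ge (cv^{-A})^d$ for every $d$-dimensional subvariety $V\subset M_{n,v}$.
\end{theorem}

In particular, at most $c^{-1}v^AK_{X/C}^{n+1}$ fibers can be isomorphic to each other. For intersection numbers on the base of a family, we remove the dependence on $v$ and find the optimal growth in the dimension of the base.

\begin{theorem}\label{t-volume}
For every $n\ge1$ and every DCC set $I\subset(0,1]\cap\bQ$ there is $\delta>0$ with the following property. Let $(X,\Delta)\to T$ be a KSBA stable family of $n$-dimensional pairs with coefficients in $I$, of maximal variation, over a normal projective variety of dimension $d\ge 1$. Then
$$\CM^d\ \ge\ d!\,\delta^d .$$
If $n=1$ and $\Delta$ is reduced, one can take $\delta=1$.
\end{theorem}

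For all $n$ and $I$ this is optimal up to the value of $\delta$, and for stable curves equality occurs for every $d$ (Example \ref{e-sharp}). The factorial is what is needed to get a Seshadri bound that depends on neither $v$ nor $d$.

\begin{corollary}\label{c-general}
In Theorem \ref{t-volume}, the Seshadri constant of $\CM$ at a very general point of $T$ is at least $\delta/3$.
\end{corollary}

The closest earlier work is by Codogni, Patakfalvi and Tasin. They proved $\CM^d\ge\delta^d$ for families with a klt fiber \cite[Theorem 8.1]{CPT25}, using the positivity and the integrality of Hodge bundles of bounded level. We borrow this idea. They also give the bound $\CM^{\dim M}\ge(Cv)^{-\dim M}$ for a whole component $M$ of the coarse space that contains a klt member \cite[Corollary 8.2]{CPT25}. That exponent is better than our $A$, but the bound does not cover other subvarieties or Seshadri constants. For fixed $v$, discreteness of relative volumes is proved in \cite{HJLL}, and the positivity of monomials in kappa classes is studied in \cite{Ale26}.

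To prove Theorem \ref{t-seshadri}, we separate $F$ from the general fiber by a polynomial of degree $v^{O(1)}$ in the structure constants of the canonical ring. A slope estimate in the manner of \cite{CH88} then bounds its number of zeros on $C$. Eliminating an unknown isomorphism directly would involve a number of variables that grows with $v$. The main point, Proposition \ref{p-test}, is that an isomorphism can be recovered from a number of parameters that depends only on $n$. To prove Theorem \ref{t-volume}, we show that a component of the general fiber that has volume $v$ and accounts for $r$ moduli contributes a factor $v^{r-1}$, and that $r=O(v)$.

We do not know whether Theorem \ref{t-seshadri} holds with $A=0$. Corollary \ref{c-general} gives a bound independent of $v$ only at very general points, and only for multiplicities computed on $T$. Already for $n=1$, the question is closely related to that of a lower bound for volumes of foliated surfaces \cite{HL21}.

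\section{Preliminary}
\subsection{Notation and Conventions}
Our terminology for pairs is that of \cite{KM98,Kol23}. After a field extension we may assume that $k$ is uncountable. Pullbacks of divisor classes are often left implicit. We use repeatedly that a pseudo-effective divisor has non-negative intersection with a product of nef divisors. Constants written $O(1)$ depend only on $n$ and on the integer $q$ chosen below.

\subsection{KSBA stable family and CM line bundle}
Stable and locally stable families $f:(X,\Delta)\to T$ are defined as in \cite{PX17,Kol23}. In the theorems above the fibers are connected. In auxiliary families we allow disconnected fibers; the Stein factorization is then finite \'etale over $T$. We write
$$L=K_{X/T}+\Delta,\qquad \lambda=\CM=f_*(L^{n+1}),$$
and $\var f$ for the dimension of the image of $T$ in the moduli space. The class $\lambda$ commutes with base change.

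Assume that $T$ is smooth. We use three facts from \cite[Corollaries 4.55--4.57]{Kol23}.
\begin{itemize}
\item The morphism $f$ is locally stable if and only if $(X,\Delta+f^*D)$ is slc for every snc divisor $D$, locally on $T$.
\item If $f$ is locally stable, then every lc center dominates $T$. So $(X,\Delta)$ is klt if the general fiber is.
\item The relative canonical model of a projective locally stable family with normal general fiber is a stable family.
\end{itemize}
By the first fact, the components of the normalization of a stable family, with the conductor added to the boundary, are stable families. Their CM classes add up to $\lambda$.

\begin{theorem}[\cite{PX17}]\label{t-PX}
Let $f$ be a stable family with connected fibers over a normal projective variety.
\begin{enumerate}
\item[(a)] $L$ and $\lambda$ are nef.
\item[(b)] $\lambda^r\equiv0$ for $r>\var f$, and $\lambda$ is big if $f$ has maximal variation.
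\item[(c)] If the general fiber is normal, then $L-\epsilon f^*\lambda$ is $\bQ$-linearly equivalent to an effective divisor for some rational $\epsilon>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is \cite[Corollary 2.14]{PX17} and its proof. Parts (b) and (c) can be checked after a generically finite base change. By \cite[Proposition 2.7]{PX17}, the family is then pulled back from a family of maximal variation over a smooth projective base of dimension $\var f$. For that family $\lambda$ is big by \cite[Theorem 1.2]{PX17}, and in case (c) $L$ is big by \cite[Proposition 2.15]{PX17}.
\end{proof}

\subsection{Klt model}
\begin{theorem}[\cite{HMX14}]\label{t-HMX}
Fix $n$ and a DCC set $I$. There are $m\in\bZ_{>0}$ and a rational $\beta\in(0,1)$ with the following property. If $(Y,B)$ is a projective lc pair of dimension $n$ with coefficients in $I$ and $K_Y+B$ is big, then $|\lfloor m(K_Y+B)\rfloor|$ is birational and $K_Y+(1-\beta)B$ is big.
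\end{theorem}
\begin{proof}
The first assertion is \cite[Theorem 1.3]{HMX14}. We recall why it implies the second. Adding $1$ to $I$, we may assume that the pairs are log smooth. If no $\beta$ works, continuity of the volume gives pairs $(Y_i,B_i)$ and rational numbers $t_i$ increasing to $1$ with $0<\vol(K_{Y_i}+t_iB_i)<1/i$. This contradicts the first assertion for the DCC set $\bigcup_i t_iI$.
\end{proof}

The next statement is a uniform variant of the dlt blow up in \cite[Proposition 2.9]{PX17}.

\begin{proposition}\label{p-klt}
There is an integer $p=p(n,I)$ with the following property. Let $(X,\Delta)\to T$ be a stable family with coefficients in $I$, where $T$ is smooth projective and $X$ is normal. Then there is a stable family $(X',\Delta')\to T$, with $X'$ birational to $X$ over $T$, such that
\begin{enumerate}
\item[(a)] $(X',\Delta')$ is klt and $p\Delta'$ is integral,
\item[(b)] $\lambda-\lambda'$ and $\lambda'-2^{-n-1}\lambda$ are pseudo-effective,
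\item[(c)] $H^0(X'_t,jL'_t)\subset H^0(X_t,\lfloor jL_t\rfloor-\lfloor\Delta_t\rfloor)$ for general $t$ and every positive multiple $j$ of $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $1\in I$ and that $X$ is irreducible. Take $\beta$ from Theorem \ref{t-HMX} and $p>2/(\beta\min I)$. Let $(Y,B)$ be a $\bQ$-factorial dlt modification of $(X,\Delta)$. It is locally stable over $T$. Replace each coefficient $b$ of $B$ by $(\lceil pb\rceil-1)/p\in[(1-\beta/2)b,\,b)$, and call the result $B'$. Put $B''=(1-\beta)B$.

The pairs $(Y,B')$ and $(Y,B'')$ are klt, locally stable, and of log general type over $T$. Their relative canonical models $(X',\Delta')$ and $(X'',\Delta'')$ exist by \cite{BCHM10} and are stable families. This gives (a) and (c).

On a common resolution write $K_{Y/T}+B'=L'+N'$ and $K_{Y/T}+B''=L''+N''$. Here $N',N''\ge0$, and $N'$ is exceptional over $X'$. Then $L-L'=B-B'+N'\ge0$, and
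$$L'-\tfrac12(L+L'')=\bigl(B'-(1-\beta/2)B\bigr)+\tfrac12N''-N'.$$
This divisor is anti-nef over $X'$ and its pushforward to $X'$ is effective. By the negativity lemma it is effective. Since $L''$ is nef, $L'-\frac12L$ is pseudo-effective. Now (b) follows by applying $P^{n+1}-Q^{n+1}=(P-Q)\sum_iP^iQ^{n-i}$ to the pairs of nef divisors $(L,L')$ and $(L',\frac12L)$.
\end{proof}

We fix a multiple $q\ge2$ of $p$ such that $|q(K_Y+B)|$ is birational for every $n$-dimensional klt stable pair with $pB$ integral. The volume of such a pair is at least $q^{-n}$. By (c), the same bound holds for the components of $(X_t,\Delta_t)$.

\subsection{Positivity of Hodge bundles}
The next lemma is an instance of Viehweg's fiber product trick; compare \cite{EV90} and \cite[Theorem 1.1]{CPT25}.

\begin{lemma}\label{l-hodge}
Let $f:(X,\Delta)\to T$ be a stable family with connected fibers, where $T$ is smooth projective, $(X,\Delta)$ is klt and $p\Delta$ is integral. Then $E=f_*\sO_X(qL)$ is locally free, and there is $\epsilon>0$ such that the following hold.
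\begin{enumerate}
\item[(a)] If $T$ is a curve, then $\deg E\ge\epsilon\deg\lambda$.
\item[(b)] There are a projective birational morphism $\tilde X\to X$ and a nef line bundle $M$ on $\tilde X$, big on the general fiber, such that $qL-M$ and $M-\epsilon\lambda$ are pseudo-effective.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\sO_X(qL)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, hence flat over $T$. Its higher direct images vanish by the Kawamata--Viehweg theorem, so $E$ is locally free.

Let $f_r:X_r\to T$ be the $r$-th fiber power. For a divisor $G$ on $X$, write $G_r$ for the sum of its $r$ pullbacks. The family $(X_r,\Delta_r)$ is stable with klt general fiber, so it is klt. The exterior tensor product of $r$ copies of $\sO_X(qL)$ is Cohen--Macaulay, hence equal to $\sO_{X_r}(qL_r)$. Thus $f_{r*}\sO_{X_r}(qL_r)=E^{\otimes r}$.

Let $G\sim_\bQ\eta L-\epsilon\lambda$ be effective, with $0\le\eta<1$ and $(X,\Delta+G)$ klt over the generic point of $T$. One choice is $G=0$, $\eta=\epsilon=0$. By Theorem \ref{t-PX}(c) there is another with $\epsilon>0$. Let $H$ be very ample on $T$. For $r$ with $r\epsilon\lambda$ integral put
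$$D_j=qL_r+f_r^*(K_T+jH-r\epsilon\lambda),\qquad P_j=D_j-(K_{X_r}+\Delta_r+G_r).$$
Then $P_j\sim_\bQ(q-1-\eta)L_r+jf_r^*H$ is ample for $j\ge1$. Take a log resolution $\mu:W\to X_r$ and set $\mathcal F_j=(f_r\mu)_*\sO_W(K_W+\lceil\mu^*P_j\rceil)=\mathcal F_0(jH)$. Absolute and relative Kawamata--Viehweg vanishing give $H^i(T,\mathcal F_j)=0$ for $i,j\ge1$. So $\mathcal F_{d+1}$ is globally generated, where $d=\dim T$. It is a subsheaf of
$$f_{r*}\sO(D_{d+1})=E^{\otimes r}\otimes\sO_T(K_T+(d+1)H-r\epsilon\lambda),$$
with equality over any open set above which $(X_r,\Delta_r+G_r)$ is klt. Hence the displayed sheaf is globally generated for the first choice of $G$, and generically globally generated for the second. Letting $r\to\infty$ gives (a).

For (b), let $\tilde X$ be the normalized graph of $X\dashrightarrow\bP_T(E)$ and let $M$ be the pullback of $\sO(1)$. Then $qL-M$ is effective, and $M$ is big on the general fiber by the choice of $q$. As $M$ is a quotient of the pullback of $E$, letting $r\to\infty$ shows that $M$ is nef and that $M-\epsilon\lambda$ is pseudo-effective.
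\end{proof}

\subsection{Number of moduli}
For surfaces, a bound of the following kind is classical \cite{Cat84}. The proof combines the characteristic map of a family of hypersurfaces with the use of toroidal valuations in \cite{HMX13}.

\begin{lemma}\label{l-moduli}
There is $C_0=C_0(n,p)\ge1$ such that $\var f\le C_0v$ for every family as in Lemma \ref{l-hodge} with fibers of volume $v$.
\end{lemma}
\begin{proof}
Assume $\var f>0$. Restrict the family to a smooth locally closed $U\subset T$ of dimension $\var f$ over which the fibers are klt and the isomorphism classes are finite. We shrink $U$ and pass to \'etale covers when needed. Choose $n+1$ sections of $qL$ and a log resolution $\mu:Y\to X_U$ on which they define a generically finite morphism $\psi:Y\to\bP^n\times U$. Let $H=\psi^*\sO(1)$.

Among the components of $\mu_*^{-1}\Delta$, the $\mu$-exceptional divisors and the ramification divisors of $\psi$, let $D_1,\dots,D_l$ be those not contracted by $\psi$. Blowing up further only creates $\psi$-contracted divisors. So we may assume that the $D_i$ are disjoint and smooth over $U$ with connected fibers. Put $D=\sum D_i$, $B_i=\psi(D_i)$ and $B=\bigcup B_i$.

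We claim that $B_t\subset\bP^n$ determines $(X_t,\Delta_t)$ up to countably many possibilities. By purity, $X_t$ is birational to one of the countably many finite \'etale covers $W^\circ$ of $\bP^n\setminus B_t$. Fix a log smooth compactification $(W,\Sigma)$ of each such cover. Every prime divisor of $W^\circ$ is a divisor of $X_t$ not contained in $\Delta_t$. Since $(X_t,\Delta_t)$ is lc, we get
$$H^0(X_t,jL_t)\subset H^0(W,j(K_W+\Sigma))\qquad\text{for }p\mid j .$$
A form on the right has no pole along a divisor over $W$ unless that divisor is an lc place of $(W,\Sigma)$, because the discrepancies are integers. So the log canonical ring is determined by the finitely many lc places that are divisors on $X_t$, together with their coefficients in $\Delta_t$. There are only countably many lc places, and the claim follows.

Hence $t\mapsto(B_{i,t})_i$ has finite fibers, and it is an immersion at a general $t$. The $n$-th exterior power of the differential of $D_i\to\bP^n$ gives a linear map
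$$T_tU\to H^0\bigl(D_{i,t},K_{D_{i,t}}+(n+1)H\bigr).$$
If $\xi$ is in its kernel, the derivative along $\xi$ of the equation of $B_{i,t}$ vanishes on $B_{i,t}$. So $\xi$ does not move $B_{i,t}$ to first order. The direct sum of these maps is therefore injective. Since $H^1(Y_t,K_{Y_t}+(n+1)H)=0$, we obtain
$$\var f\le h^0\bigl(K_{Y_t}+D_t+(n+1)H\bigr)\le h^0(N),\qquad N:=K_{Y_t}+D_t+(n+2)H .$$
As $|N-H|\neq\emptyset$, the system $|N|$ is generically finite. The degree of its image exceeds the codimension, so $h^0(N)\le\vol(N)+n$.

The ramification divisor lies in $|K_{Y_t}+(n+1)H|$. Thus $\mu_*N\le 2K_{X_t}+p\Delta_t+(2n+3)qL_t$ up to linear equivalence. Let $\beta$ be as in Theorem \ref{t-HMX} for coefficients in $\frac1p\bZ$. Then $L_t-\beta\Delta_t$ is big, so
$$\vol(N)\le\bigl(2+p/\beta+(2n+3)q\bigr)^nv .$$
Since $n\le nq^nv$, the lemma follows.
\end{proof}

\subsection{Elimination}
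\begin{definition}
Let $D\ge2$. A subset of an affine space has \emph{complexity} at most $D$ if it is a finite Boolean combination of zero sets of polynomials of degree at most $D$. We call these its \emph{defining polynomials}. Neither their number nor the dimension of the space is bounded.
\end{definition}

Whether the generic point of an irreducible variety lies in such a set depends only on which defining polynomials vanish on the variety. The following form of quantifier elimination is standard (cf.\ \cite{Hei83}). We include a proof because the number of polynomials must play no role.

\begin{lemma}\label{l-elim}
Let $S\subset\bA^l\times\bA^1$ have complexity at most $D$. Then the set of $y$ such that $(y,z)\in S$ for some $z$ has complexity $D^{O(1)}$. The same holds with ``for all $z$'' or ``for general $z$''. The resulting descriptions remain valid over algebraically closed extension fields.
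\end{lemma}
\begin{proof}
For ``general'', replace each equation $P=0$ by the vanishing of all coefficients of $P(y,\cdot)$. ``For all'' reduces to ``for some'' by taking complements. For the latter, we may assume that $S$ is given by equations $P_i=0$ and inequations $Q_j\ne0$. If all $P_i(y,\cdot)$ are zero, the condition is that no $Q_j(y,\cdot)$ is zero.

Otherwise the $P_i(y,\cdot)$ have at most $D$ common roots. The fiber of $S$ is then empty if and only if some product $Q$ of at most $D$ of the $Q_j$ vanishes at all these roots. This means that $Q^D=\sum R_iP_i$ with $\deg_zR_i\le D^3$. That is a linear system with at most $D^3+D+1$ equations, and its solvability is decided by minors of degree $D^{O(1)}$ in $y$.
\end{proof}

We also use Cramer's rule in the following form. Suppose a matrix has at most $D$ columns and entries of degree at most $D$ in some parameters. Then there is a finite list of vectors, with entries of degree at most $D^2$, such that for each value of the parameters the kernel is spanned by some of them.

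\begin{lemma}\label{l-jets}
Let $b\le 2n+2$, and let $h_1,\dots,h_{b-r}$ and $P_1,\dots,P_N$ be polynomials of degree at most $D$ on $\bA^b$, where $N\le D$. Let $x$ be a zero of the $h_i$ and let $\ell_1,\dots,\ell_r$ be linear forms with $\det(dh,d\ell)(x)\ne0$. Consider the germ of $\{h=0\}$ at $x$, with coordinates $\ell_i-\ell_i(x)$.
\begin{enumerate}
\item[(a)] A linear combination of the $P_j$ that is nonzero on the germ vanishes at $x$ to order at most $D^b$.
\item[(b)] After multiplication by a power of $\det(dh,d\ell)(x)$, the Taylor coefficients of order at most $D^b$ of the $P_j$ are polynomials of degree $D^{O(1)}$ in $x$ and the coefficients of $h,\ell,P$.
\end{enumerate}
In particular, prescribing the dimension of the span of the $P_j$ on the germ is a condition of complexity $D^{O(1)}$.
\end{lemma}
\begin{proof}
Part (a) is B\'ezout's inequality. For (b), each $\partial/\partial\ell_i$ is a polynomial vector field of degree $O(D)$ divided by $\det(dh,d\ell)$. So a derivative of order $j$, multiplied by $\det(dh,d\ell)^{2j}$, is a polynomial of degree $O((j+1)D)$. The last condition is a condition on the rank of the matrix of Taylor coefficients.
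\end{proof}

\subsection{Isomorphisms between spaces of pluricanonical forms}
Let $G$ be a smooth irreducible variety and $V$ a finite dimensional space of $q$-canonical forms on $G$. We say that $(G,V)$ is \emph{of general type} if $V\neq0$ defines a birational map onto its image, and $V\subset H^0(W,q(K_W+\Sigma))$ for some log smooth projective model $(W,\Sigma)$. Each form in $V$ then has a pole of order at most $q$ along every divisor over $W$.

An \emph{isomorphism of germs} $(G,V,x)\cong(G',V',x')$ is an isomorphism of formal neighborhoods that pulls $V'$ back to $V$.

\begin{lemma}\label{l-finite}
Let $(G,V)$ be of general type and let $(G',V')$ be arbitrary.
\begin{enumerate}
\item[(a)] The inverse of an isomorphism of germs $(G,V,x)\cong(G',V',x')$ is induced by a dominant generically finite map $\rho:G'\dashrightarrow G$ with $\rho^*V=V'$.
\item[(b)] If $V$ defines an immersion at $x$, then there are only finitely many $x'$ with $(G,V,x)\cong(G',V',x')$.
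\end{enumerate}
\end{lemma}
\begin{proof}
The linear isomorphism $V'\to V$ preserves the homogeneous polynomial relations among the forms. So it identifies the closed images of $G$ and $G'$ in $\bP(V)$ and $\bP(V')$. Since $G$ is birational to its image, this gives (a). Moreover, any two maps $\rho$ obtained in this way differ by an element of the group $\Gamma$ of birational self-maps of $G$ that preserve $V$.

The group $\Gamma$ is a closed subgroup of $\GL(V)$. Indeed, it consists of the linear maps that preserve the image of $G$ and agree with the induced pullback of forms. If $\Gamma$ is infinite, it contains $\mathbb G_a$ or $\mathbb G_m$. Then $G$ is equivariantly birational to the product of this subgroup, with coordinate $\tau$, and a variety with trivial action. In the first case $V$ contains a nonzero invariant form $(d\tau)^q\otimes\eta$. In the second it contains an eigenvector $\tau^w(d\tau/\tau)^q\otimes\eta$ with $w\ne0$. Both have a pole of order greater than $q$ along $\tau=0$ or $\tau=\infty$, a contradiction.

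So there are finitely many $\rho$, and in (b) there are finitely many possibilities for the image of $x'$ in $\bP(V')$. As $V'$ defines an immersion at $x'$, this point is isolated in its fiber. This proves (b).
\end{proof}

We now encode such objects by polynomials. Fix $0\le r\le n$ and $N\le D$. A \emph{datum} of dimension $r$ and degree $D$ is a tuple
$$a=(h_1,\dots,h_{n+1-r};\ f_1,\dots,f_N;\ g)$$
of polynomials of degree at most $D$ in $z=(z_1,\dots,z_{n+1})$. The data form an affine space. Let $S_a\subset\bA^{n+1}$ be the locus where the $h_i$ vanish with independent differentials and $g\ne0$. It is smooth of dimension $r$, possibly empty or disconnected. Define a volume form $\omega_a$ on $S_a$ by $dh_1\wedge\dots\wedge dh_{n+1-r}\wedge\omega_a=dz_1\wedge\dots\wedge dz_{n+1}$. Let $V_a$ be the span of the forms $(f_j/g)\,\omega_a^q$.

\begin{proposition}\label{p-test}
There is a set $\Phi_r$ of quadruples $(a,x,a',x')$, of complexity $D^{O(1)}$, with the following properties over every algebraically closed extension of $k$.
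\begin{enumerate}
\item[(a)] If $(a,x,a',x')\in\Phi_r$, then $x\in S_a$, $x'\in S_{a'}$, and $(S_a,V_a,x)\cong(S_{a'},V_{a'},x')$.
\item[(b)] Let $\gamma:G\dashrightarrow G'$ be a birational map between components of $S_a$ and $S_{a'}$. Assume that $\gamma^*V_{a'}=V_a|_G$ and that $(G,V_a|_G)$ is of general type. Then $(a,x,a',\gamma(x))\in\Phi_r$ for general $x\in G$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $r$. For $r=0$, require that $x\in S_a$, $x'\in S_{a'}$ and that both spaces of forms are nonzero at these points. Let $r\ge1$. We construct a supply of candidates for the isomorphism, and $\Phi_r$ will say that one of the candidates works. Throughout, $\gamma$ denotes a map as in (b). The constructions themselves do not depend on $\gamma$.

\smallskip\noindent\emph{Step 1: pencils.}
Let $y\in G$, and let $\ell=(\ell_1,\dots,\ell_r)$ be linear forms that give coordinates at $y$. Order the monomials by degree and then lexicographically. Filter $V_a|_G$ by the smallest monomial in the Taylor series at $y$, as for infinitesimal Okounkov bodies \cite{LM09}. This is a complete flag. It does not depend on a trivialization of the canonical bundle, and it depends on the coordinates only through their differentials on $T_yG$. Since $\dim V_a|_G\ge2$, the flag has a two-dimensional member $W(y,\ell)$.

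The space $W(y,\ell)$ is defined by the vanishing of some Taylor coefficients. By Lemma \ref{l-jets} and Cramer's rule, it is spanned by $(u/g)\omega_a^q$ and $(w/g)\omega_a^q$, where $u$ and $w$ come from a fixed finite list of linear combinations of the $f_j$. The coefficients of these combinations are polynomials of degree $D^{O(1)}$ in $(a,y,\ell)$.

Take $y$ general, put $y'=\gamma(y)$, and choose $\ell'$ so that $d\ell'$ corresponds to $d\ell$ under $\gamma$. Then $\gamma^*W(y',\ell')=W(y,\ell)$. Choose a pair from the list for $(a',y',\ell')$ that spans $W(y',\ell')$. Applying a suitable $2\times2$ matrix $m$ to it, we get $u',w'$ such that
\begin{equation}\label{e-pencil}
\varphi:=u/w\ \text{ is nonconstant on $G$, and }\ (u'/w')\circ\gamma=\varphi .
\end{equation}
Put $\pi=(y,\ell,y',\ell',m)$. It has $O(1)$ coordinates. For each of the finitely many choices from the lists, $u,w,u',w'$ are now defined for arbitrary $(a,a',\pi)$, with coefficients of degree $D^{O(1)}$. For each $\gamma$, some choice and some $\pi$ satisfy \eqref{e-pencil}.

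\smallskip\noindent\emph{Step 2: fibers of the pencils.}
For a scalar $\tau$ consider the datum
$$a_\tau=(h,\ u-\tau w;\ f_1w^{q+1},\dots,f_Nw^{q+1};\ gw)$$
of dimension $r-1$ and degree $(q+2)D$. Then $S_{a_\tau}$ is the smooth part of the fiber $\varphi=\tau$ in $S_a\cap\{w\ne0\}$, and $V_{a_\tau}$ is the restriction of $V_a/(d\varphi)^q$. Define $a'_\tau$ in the same way, and set
$$R=\{(z,z')\mid (a_\tau,z,a'_\tau,z')\in\Phi_{r-1}\text{ for some }\tau\}.$$
Let $R_j$ be the image of $R$ under $(z,z')\mapsto(z,z'_j)$. By induction and Lemma \ref{l-elim}, membership in $R_j$ is a condition of complexity $D^{O(1)}$ on $(a,a',\pi,z,z'_j)$. Let $\mathcal Q_j$ be the finite set consisting of its defining polynomials and their derivatives of all orders with respect to $z'_j$.

Assume \eqref{e-pencil}. For general $\tau$, the components of $S_{a_\tau}\cap G$ are of general type, by generic smoothness and adjunction on a log smooth model. They are mapped birationally by $\gamma$ to components of $S_{a'_\tau}$, compatibly with the spaces of forms. Since $R$ is constructible, property (b) of $\Phi_{r-1}$ shows that $(z,\gamma(z))\in R$ for general $z\in G$. Property (a) of $\Phi_{r-1}$ and Lemma \ref{l-finite}(b) show that the fiber of $R$ over a general $z\in G$ is finite.

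Thus $R_j$ contains the generic point of the graph of the $j$-th coordinate $\gamma_j$ of $\gamma$, but not the generic point of $G\times\bA^1$. So one of its defining polynomials vanishes on this graph and not on $G\times\bA^1$. Differentiating it with respect to $z_j'$ a suitable number of times, we find $Q_j\in\mathcal Q_j$ such that
\begin{equation}\label{e-implicit}
Q_j(z,\gamma_j(z))=0,\qquad \frac{\partial Q_j}{\partial z'_j}(z,\gamma_j(z))\ne0\qquad\text{for general }z\in G .
\end{equation}

\smallskip\noindent\emph{Step 3: definition of $\Phi_r$.}
We declare that $(a,x,a',x')\in\Phi_r$ if $x\in S_a$, $x'\in S_{a'}$, and the following hold for some choice in Step 1, some $\pi$, and some $Q_j\in\mathcal Q_j$, $1\le j\le n+1$.
\begin{enumerate}
\item[(i)] At $(x,x'_j)$ we have $Q_j=0$ and $\partial Q_j/\partial z'_j\ne0$ for all $j$.
\item[(ii)] The formal map $\theta:(S_a,x)\to(\bA^{n+1},x')$ defined implicitly by the $Q_j$ is an immersion, and $h'\circ\theta=0$.
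\item[(iii)] $\theta^*V_{a'}=V_a$ on the germ.
\end{enumerate}
Property (a) holds by definition. Property (b) follows from \eqref{e-implicit}, since $\theta$ is then the germ of $\gamma$.

It remains to bound the complexity. Under (i), the graph of $\theta$ is the germ at $(x,x')$ of $\{h=Q_1=\dots=Q_{n+1}=0\}\subset\bA^{2n+2}$, and these equations have independent differentials. So (ii) has complexity $D^{O(1)}$ by Lemma \ref{l-jets}. For (iii), choose $r$ of the $z_i$ as coordinates on $S_a$ at $x$, and likewise on $S_{a'}$ at $x'$. There are finitely many choices. By implicit differentiation, the coefficients in these coordinates of the $2N$ forms spanning $V_a$ and $\theta^*V_{a'}$ are rational functions of degree $D^{O(1)}$ in $(a,a',\pi,z,z')$. Their denominators do not vanish at $(x,x')$. After clearing denominators, (iii) says that two lists of $N$ polynomials and their union span spaces of the same dimension on the germ. Lemma \ref{l-jets} applies again. Finally, we eliminate the $O(1)$ coordinates of $\pi$ by Lemma \ref{l-elim}. Finite unions do not increase the complexity.
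\end{proof}

\section{Proof of Main Theorems}
\subsection{Seshadri constants}
\begin{proof}[Proof of Theorem \ref{t-seshadri}]
We may assume $Z\ne0$. Take $p$ and $q$ for $I=\{1\}$. We call a quantity \emph{small} if it is at most $(v+2)^{O(1)}$. Since $v\ge q^{-n}$, it suffices to show that $\deg Z/\deg\lambda$ is small. Note that $\deg\lambda>0$ by Theorem \ref{t-PX}.

\smallskip\noindent\emph{Step 1: slopes.}
For $j\ge2$ let $E_j=f_*\omega_{X/C}^{[j]}$. The sheaf $\omega_{X/C}^{[j]}$ is flat over $C$ and commutes with base change. It has no higher cohomology on the fibers, by the vanishing theorem for slc varieties \cite[Theorem 1.7]{Fuj14}. So $E_j$ is a vector bundle that commutes with arbitrary base change. We claim that
\begin{equation}\label{e-slopes}
0\le\mu_{\min}(E_j)\le\mu_{\max}(E_j)\le jq^n\deg\lambda
\end{equation}
whenever $E_j\neq0$. The Hodge bundles of a stable family over a curve are nef \cite[Theorem 1.1(1)]{CPT25}, which gives the first inequality.

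For the last, let $W\subset E_j$ be semistable of slope $\mu$. Since $X$ is reduced, the map $\Sym^rW\to E_{rj}$ is nonzero. Its source is semistable of slope $r\mu$. Hence $rjL-\lfloor r\mu-2g(C)\rfloor X_t$ is linearly equivalent to an effective divisor on some component $Y$ of the normalization of $X$. Intersect with $L^n$, and use $L^{n+1}\cdot Y\le\deg\lambda$ and $L^n\cdot Y_t\ge q^{-n}$. Letting $r\to\infty$ proves \eqref{e-slopes}.

\smallskip\noindent\emph{Step 2: a datum for the general fiber.}
Let $t$ be general. A section of $qK_{X_t}$ on one component of the normalization extends by zero to $X_t$ if it vanishes along the conductor. So by Proposition \ref{p-klt}(c), the space $H^0(X_t,qK_{X_t})$ maps $X_t$ birationally onto its image, and its restriction to each component is of general type. The degree of the image is at most $q^nv$, so $N=h^0(X_t,qK_{X_t})$ is small.

Let $s_0,\dots,s_{N-1}$ be a general basis of this space. Put $z_i=s_i/s_0$ for $1\le i\le n+1$; if $N=n+1$, read $s_{n+1}$ as $0$. The $z_i$ map $X_t$ birationally onto a hypersurface with reduced equation $h$ of small degree. Each component of this hypersurface dominates the space $\bA^n$ of the first $n$ coordinates.

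The Jacobian $J=s_0^{n+1}dz_1\wedge\dots\wedge dz_n$ is a section of $((n+1)q+1)K_{X_t}$, and it is multilinear in $s_0,\dots,s_n$. Indeed, on the locus of smooth and double normal crossing points it is given by the usual determinant and the natural map $\Omega^n\to\omega$, and it extends by the $S_2$ property. We have
$$s_j=\rho_j\,(dz_1\wedge\dots\wedge dz_n)^q,\qquad \rho_j=s_js_0^{(n+1)q}/J^q .$$
The function $\rho_j$ is a quotient of two pluricanonical forms of weight $O(1)$. So the image of the map
$$(z_1,\dots,z_n,\ \tau,\ w=z_{n+1}+\tau\rho_j):\ X_t\times\bA^1\dashrightarrow\bA^{n+2}$$
has a reduced equation $P_j$ of small degree. Up to a factor in $k[z_1,\dots,z_n]$, the polynomial $P_j$ is the product of $w-z_{n+1}-\tau\rho_j$ over the general fiber of $X_t\dashrightarrow\bA^n$. Hence $\rho_j=-\partial_\tau P_j/\partial_wP_j$, evaluated at $\tau=0$ and $w=z_{n+1}$. Taking a common denominator, we can write $\rho_j=\tilde f_j/g$, with $\tilde f_j$ and $g$ of small degree and $g$ prime to $h$. Then
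$$a=\bigl(h;\ \tilde f_j\,(\partial h/\partial z_{n+1})^q,\ 0\le j<N;\ g\bigr)$$
is a datum of small degree, and $(S_a,V_a)$ is birational to $(X_t,H^0(qK_{X_t}))$. After homogenization, the coefficients of $h,\tilde f_j,g$ solve the linear equations
\begin{equation}\label{e-linear}
h(s)=0,\qquad g(s)\,s_js_0^{(n+1)q}=\tilde f_j(s)\,J^q ,
\end{equation}
where $s=(s_0,\dots,s_{n+1})$. The number of unknowns is small. The equations involve only the $E_j$ with $2\le j\le j_0$, for some small $j_0$.

\smallskip\noindent\emph{Step 3: structure constants.}
Let $\mathcal G=\prod_{j=2}^{j_0}\GL_{{\rm rk}\,E_j}$, and let $P\to C$ be the $\mathcal G$-torsor of bases of these bundles. Consider the multiplication maps $E_i\otimes E_j\to E_{i+j}$ for $i+j\le j_0$ and the relative Jacobian $E_q^{\otimes(n+1)}\to E_{(n+1)q+1}$. They are $\sO_C$-linear and commute with base change. Their matrices define an equivariant map from $P$ to a representation $\mathcal A$ of $\mathcal G$. In the same way $F$ gives a torsor $P_F$ over $k$ and a map $P_F\to\mathcal A$. By the hypothesis on $Z$,
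\begin{equation}\label{e-trivial}
P\times_CZ\cong P_F\times Z,\quad\text{compatibly with the maps to }\mathcal A .
\end{equation}

The coefficients of the system \eqref{e-linear} are polynomials of small degree on $\mathcal A$. Solve the system by Cramer's rule at the generic point of $P$, and take a general $k$-linear combination of the resulting solutions. Then $h\ne0$ and $g$ is prime to $h$. We obtain a polynomial map $b\mapsto a(b)$ of small degree from $\mathcal A$ to the space of data. For a general point $b$ of $P$ over $t$, the datum $a(b)$ describes $X_t$ as in Step 2. We make no assumption about $a(b)$ for $b\in P_F$.

Let $\Psi\subset\mathcal A\times\mathcal A$ be the set of $(b,b')$ with the following property: for general $(z_1,\dots,z_n)$ and every zero $x$ of the polynomial $h$ of $a(b)$ above it, there is $x'$ with $(a(b),x,a(b'),x')\in\Phi_n$. By Proposition \ref{p-test} and Lemma \ref{l-elim}, $\Psi$ has small complexity. By Proposition \ref{p-test}(b), a general point of $P\times_CP$ maps to $\Psi$.

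\smallskip\noindent\emph{Step 4: a general point of $P\times P_F$ does not map to $\Psi$.}
Suppose that it does, and let $K=k(C)$. Then $(b,b')\in\Psi$ for a general $b'\in P_F(k)$ and a rational section $b\in P(K)$ through a general point of $P$. Choose a component of the geometric generic fiber whose contribution to $\deg\lambda$ is positive. Apply Proposition \ref{p-test}(a) and Lemma \ref{l-finite}(a) to it over $\overline K$. After a finite base change of $C$, made only for this step, we obtain:
\begin{itemize}
\item a component $Y\to C$ of the normalization, with connected fibers and positive CM degree;
\item a component $G$ of $S_{a(b')}$, with its space of forms $V$, both defined over $k$;
\item a dominant generically finite map $\rho:G\times C\dashrightarrow Y$ over $C$, which pulls the generic fiber of $E_q$ back to $V\otimes_kK$.
\end{itemize}
Let $f':(Y',\Delta')\to C$ be the klt model of $Y$ from Proposition \ref{p-klt}, and let $E'=f'_*\sO(qL')$. Then $\deg E'>0$ by Lemma \ref{l-hodge}(a). As in Step 2, the generic fiber of $E'$ consists of restrictions of elements of $E_q\otimes K$. So $\rho^*$ embeds it in $V\otimes_kK$.

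Let $\sigma$ be a local section of $E'$ at a point $t\in C$ with uniformizer $\tau$. Write $\rho^*\sigma=\sum c_i\sigma_i$, where the $\sigma_i$ form a basis of $V$ and $c_i\in K$. The pair $(Y',\Delta'+Y'_t)$ is lc. So $\sigma\otimes(d\tau/\tau)^q$ has logarithmic poles near the fiber over $t$, and so does its pullback by $\rho$. Along the divisor $G\times\{t\}$, this says that every $c_i$ is regular at $t$. Hence $E'$ is a subsheaf of $V\otimes\sO_C$, which contradicts $\deg E'>0$.

\smallskip\noindent\emph{Step 5: conclusion.}
The varieties $P\times_CP$ and $P\times P_F$ are irreducible $\mathcal G^2$-torsors over $C$. By Steps 3 and 4, some defining polynomial of $\Psi$, of small degree $D$, vanishes identically on exactly one of them. By \eqref{e-trivial}, it vanishes on $P_F\times P_F$. Let $P'$ be the torsor on which it does not vanish.

The polynomials of degree at most $D$ on $\mathcal A^2$ that vanish on $P_F\times P_F$ form a $\mathcal G^2$-module. Let $\mathcal W$ be the vector bundle on $C$ associated with this module and $P'$. Evaluation gives a nonzero map $\mathcal W\to\sO_C$. By \eqref{e-trivial} it factors through $\sO_C(-Z)$, so $\mu_{\min}(\mathcal W)\le-\deg Z$.

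Since $\mathcal G^2$ is reductive, $\mathcal W$ is a direct summand of a sum of tensor products, each with at most $(n+2)D$ factors of the form $E_j$ or $E_j^\vee$, $j\le j_0$. In characteristic zero $\mu_{\min}$ is additive on tensor products. So \eqref{e-slopes} gives
$$\deg Z\le(n+2)D\,j_0\,q^n\deg\lambda ,$$
which proves the first assertion.

For the last assertion, let $x$ be a general point of $V$. Near $x$, the reduced preimage $\mathcal V$ of $V$ in $\mathcal M_{n,v}$ is an \'etale gerbe over $V$. Let $B\subset V$ be a curve through $x$. Choose a smooth projective curve $C$ with a map $C\to B$ of degree $e$ that lifts to $\mathcal V$. The scheme-theoretic preimage $Z\subset C$ of $x$ has degree $e\cdot{\rm mult}_xB$. It maps to the residual gerbe at $x$, so the family is constant over $Z$. Hence $\lambda\cdot B\ge cv^{-A}\,{\rm mult}_xB$. The Seshadri constant of $\lambda|_V$ at $x$ is therefore at least $cv^{-A}$, and $\lambda^d\cdot V\ge(cv^{-A})^d$ by \cite[Proposition 5.1.9]{Laz04}.
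\end{proof}

\subsection{CM volumes}
\begin{proof}[Proof of Theorem \ref{t-volume}]
Replace $T$ by a resolution and $X$ by its normalization. This does not change $\lambda^d$. Then apply Proposition \ref{p-klt}. The new CM class is nef and big, and its top intersection number is at most the old one. So we may assume that $(X,\Delta)$ is klt, that $p\Delta$ is integral and that $\lambda^d>0$. The fibers may now be disconnected.

\smallskip\noindent\emph{Step 1: splitting the fibers.}
Choose a connected \'etale Galois cover $T'\to T$, with group $\Gamma$, such that $X\times_TT'=\bigsqcup_{s\in S}X_s$ and each $f_s:X_s\to T'$ has connected fibers. Let $L_s$, $\lambda_s$ and $v_s$ be the relative log canonical class, the CM class and the fiber volume of $f_s$. The group $\Gamma$ permutes $S$, and $|\Gamma|\,\lambda^d=(\sum_s\lambda_s)^d$.

Choose integers $d_s\ge0$ with sum $d$ such that $m=\prod_s\lambda_s^{d_s}>0$. Let $\Gamma_0\subset\Gamma$ be the stabilizer of the function $s\mapsto d_s$. All monomials in the $\lambda_s$ are non-negative. Keeping only the $\Gamma$-orbit of the chosen one, we get
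\begin{equation}\label{e-orbit}
\lambda^d\ \ge\ \frac{d!}{\prod_s d_s!}\cdot\frac{m}{|\Gamma_0|}.
\end{equation}
By Theorem \ref{t-PX}(b) and Lemma \ref{l-moduli}, we have $d_s\le\var f_s\le C_0v_s$.

\smallskip\noindent\emph{Step 2: a Hodge index inequality.}
Let $S_0=\{s\mid d_s>0\}$, and let $Y$ be the fiber product over $T'$ of the $X_s$ with $s\in S_0$. It is an integral variety of dimension $d+n|S_0|$. For $J\subset S_0$ consider the intersection number on $Y$
$$m_J=\prod_{s\in J}L_s^{n+d_s}\cdot\prod_{s\in S_0\setminus J}\bigl(v_s^{-1}L_s^n\lambda_s^{d_s}\bigr).$$
Then $m_\emptyset=m$, and every $m_J$ is positive by Theorem \ref{t-PX}(c).

Fix $s\in S_0\setminus J$, and let $\Theta$ be the product of the factors of $m_J$ with index different from $s$. Put $e_i=L_s^{n+i}\lambda_s^{d_s-i}\Theta$. The projection formula for the map that forgets $X_s$ gives $e_0=v_sm_J$ and $e_1=m_J$. Also $e_{d_s}=m_{J\cup\{s\}}$. The Khovanskii--Teissier inequality $e_1^{d_s}\ge e_0^{d_s-1}e_{d_s}$ for nef classes \cite[Section 1.6]{Laz04} gives $m_J\ge v_s^{d_s-1}m_{J\cup\{s\}}$. Therefore
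\begin{equation}\label{e-KT}
m\ \ge\ m_{S_0}\prod_{s\in S_0}v_s^{d_s-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: integrality.}
Apply Lemma \ref{l-hodge}(b) to each component of $X$ over its Stein factorization, and pull back to $T'$. We obtain models $\tilde X_s\to X_s$ and nef line bundles $M_s$, permuted compatibly by $\Gamma$. Let $\tilde Y$ be the component dominating $Y$ of the fiber product of the $\tilde X_s$, $s\in S_0$. On $\tilde Y$ put $\tilde m=\prod_{s\in S_0}M_s^{n+d_s}$. Since $M_s-\epsilon\lambda_s$ and $qL_s-M_s$ are pseudo-effective, and $M_s$ is big on the general fiber,
$$0<\epsilon^d\prod_{s\in S_0}M_s^n\lambda_s^{d_s}\ \le\ \tilde m\ \le\ q^{(n+1)d}\,m_{S_0}.$$

We claim that $|\Gamma_0|$ divides $\tilde m$. For $r\ge1$, the vector bundle $\mathcal E_r=\bigoplus_{d_s=r}M_s$ on $\tilde Y$ is $\Gamma_0$-equivariant, and
$$\tilde m=\prod_r c_{\rm top}(\mathcal E_r)^{n+r}.$$
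The group $\Gamma_0$ acts freely on $T'$, hence on $\tilde Y$. So the $\mathcal E_r$ descend to $\tilde Y/\Gamma_0$, where the same Chern number is an integer. This proves the claim, and gives
\begin{equation}\label{e-int}
m_{S_0}\ \ge\ q^{-(n+1)d}\,|\Gamma_0| .
\end{equation}

Since $d_s\le C_0v_s$ and $r^{r-1}\ge r!$, we have $v_s^{d_s-1}\ge d_s!\,C_0^{-d_s}$ for $s\in S_0$. Combining \eqref{e-orbit}, \eqref{e-KT} and \eqref{e-int}, we conclude that
$$\lambda^d\ \ge\ d!\,q^{-(n+1)d}\prod_{s\in S_0}\frac{v_s^{d_s-1}}{d_s!}\ \ge\ d!\,\bigl(C_0\,q^{n+1}\bigr)^{-d}.$$

\smallskip\noindent\emph{Step 4: curves.}
Let $n=1$ and let $\Delta$ be reduced. We run the same argument on the normalization, without passing to a klt model. The $L_s$ are now nef line bundles. So Step 3 applies with $M_s=L_s$ and gives $m_{S_0}\ge|\Gamma_0|$. Hence
$$\lambda^d\ \ge\ d!\prod_{s\in S_0}\frac{v_s^{d_s-1}}{d_s!}.$$
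If the fibers of $f_s$ have genus $g$ and $N$ marked points, then $v_s=2g-2+N$ and $d_s\le3g-3+N\le 3v_s/2$.

For positive integers $r\le3v/2$ we have $v^{r-1}\ge r!$, unless $(v,r)=(2,3)$. For $r\le4$ this is checked directly. For $r\ge5$ it follows from $(2r/3)^{r-1}\ge r!$, which holds for $r=5$ and then by induction, since $(1+1/r)^{r-1}\ge3/2$.

In the exceptional case $g=2$ and $N=0$. As the original fibers are connected, we then have a family of genus two curves with $d=3$, and $T$ dominates $\overline{\mathcal M}_2$. By Mumford's relations \cite{Mum83}, $\lambda=2c_1(f_*\omega_{X/T})+\delta_1$, where $\delta_1$ is the divisor of curves with a separating node. The line bundle $\det f_*\omega_{X/T}$ is nef and big, so $\lambda^3\ge8>3!$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-general}]
Let $V\subset T$ be a subvariety of dimension $r\ge1$ that meets the locus where the moduli map is quasi-finite. The family has maximal variation over the normalization of $V$. So $\lambda^r\cdot V\ge r!\,\delta^r\ge(r\delta/3)^r$. By \cite[Theorem 3.1]{EKL95}, a nef divisor with top intersection at least $(r\alpha)^r$ on all $r$-dimensional subvarieties through very general points, for all $r\ge 1$, has Seshadri constant at least $\alpha$ at a very general point.
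\end{proof}

\begin{example}\label{e-sharp}
Let $S\to\bP^1$ be a general pencil of plane cubics, and let $\sigma$ be the section given by a base point. Then $(K_{S/\bP^1}+\sigma)^2=1$. Fix a smooth curve of genus two with $d$ distinct points. Over $T=(\bP^1)^d$, glue the pullback of $S$ from the $i$-th factor to the $i$-th point along $\sigma$. This is a family of stable curves with $\lambda=\sO(1,\dots,1)$. So it has maximal variation, and $\lambda^d=d!$.

Now take its product with a fixed canonically polarized manifold $W$ of dimension $n-1$. We get a stable family of $n$-dimensional varieties without boundary, of maximal variation, with
$$\lambda^d=d!\left(\binom{n+1}{2}K_W^{n-1}\right)^d .$$
Thus the growth in $d$ in Theorem \ref{t-volume} cannot be improved for any $n$ and $I$. The Seshadri constants of these families do not depend on $d$, so Corollary \ref{c-general} is also optimal up to the constant.
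\end{example}

\end{document}
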